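\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\into}{\hookrightarrow}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\mathit{Perf}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\words}{\langle\!\langle\varepsilon\rangle\!\rangle}

\begin{document}

\title{A short proof of Segal's theorem on the closed state space of affine Landau-Ginzburg B-models}
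\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Segal's theorem that an explicit trace map computes the Borel-Moore Hochschild homology of the category of perfect cdg-modules over a curved algebra. The proof consists of one homotopy and one geometric series. It needs no boundedness hypothesis and works in any characteristic. We also make a necessary correction to the trace formula for modules that are not free.
\end{abstract}

\tableofcontents

\section{Introduction}

An affine Landau-Ginzburg B-model is built from a smooth affine variety $X$ and a function $W$ on it. Its branes are matrix factorizations of $W$, and they form a dg-category $Br(X,W)$. Its closed states are the homology classes of the complex
$$(\Omega_X^\bullet,\; dW\wedge).$$
One expects to recover the closed states from the branes by taking Hochschild homology. For isolated singularities this was done by Dyckerhoff \cite{Dyc}.

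For arbitrary $W$, Segal \cite{Seg} gave an explicit map to the closed state space from the Borel-Moore Hochschild complex $C^\Pi_\bullet$ of the category of branes. His main theorem \cite[Sect.~2.3]{Seg} applies to a curved algebra $(A,W)$ in characteristic zero such that the Hochschild homology of $A$ is bounded. It says that if a full subcategory $\cP$ of the perfect cdg-modules has an object containing $A$ as a summand, then the map
$$\Tr\circ T_d: C^\Pi_\bullet(\cP)\to C^\Pi_\bullet(A,-W)$$
is a quasi-isomorphism. Here $T_d$ inserts the differentials of the modules in all possible ways, and $\Tr$ is a generalized matrix trace. His argument has three stages. First, $T_d$ is interpreted as a translation of a non-commutative space. Second, the classical Morita homotopy \cite[Thm.~1.2.4]{Lod} shows that $\Tr$ is a quasi-isomorphism when there is no curvature. Third, the curvature is restored using a tower of bicomplexes, a spectral sequence for each, and a passage to the limit.

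Polishchuk and Positselski \cite[Sect.~2.6]{PP} independently connected the two complexes by a zig-zag of quasi-isomorphisms, for any curved dg-algebra over a field and with no boundedness assumption. They embed the algebra and its modules in a single curved dg-category, show that both embeddings induce equivalences of bimodule categories, and appeal to their theory of derived functors of the second kind. Later work such as \cite{Efi, BW} relies on their result.

In this paper we prove Segal's theorem, including the explicit map, by two short computations. We write Hochschild chains as words in which each tensor sign has become an odd letter $\e$. The first computation shows that passing to a generating subcategory does not change the homology. Its homotopy makes a single insertion, next to the first letter lying outside the subcategory, and a choice of weights means that we never have to compute how it interacts with the differential or the curvature. The second computation differentiates a geometric series. Substituting this series for $\e$ gives the whole of $\Tr\circ T_d$ at once, and exhibits it as a retraction. We use no spectral sequences or derived functors, and we do not assume the Morita invariance of ordinary Hochschild homology.

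One detail of the original statement needs repair. To form the trace, each module $M$ is embedded in a free module. If $d_M$ is extended by zero to the free module then $\Tr\circ T_d$ need not be a chain map (Example \ref{counter}). It should be extended to a matrix whose square is still $W$, which is always possible. This changes nothing when the modules are free and written in bases, or when $W=0$. We also show that the uncorrected formula is a quasi-isomorphism whenever it is a chain map.

Several ingredients are borrowed. The map is Segal's, and the idea of putting $A$ and its modules in one curved category is from \cite{PP}, where it is traced to Schwarz. The description of the bar complex by an odd letter is Drinfeld's, see \cite[Sect.~4]{Gin} and \cite{Dri}; we use it with a curvature term added. Factoring an identity map through a subcategory is also the basis of the classical Morita homotopy, counting the factors that lie outside a subobject is familiar from excision \cite{Wod}, and correcting an approximate contraction by a geometric series is standard perturbation theory. Our contribution is to combine these into the direct proofs of Proposition \ref{generate} and Lemma \ref{series}.

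The paper is arranged as follows.

Sections 2.1 and 2.2 fix definitions and notation. Section 2.3 contains the entire proof of the theorem. Section 2.4 discusses the uncorrected formula.

In Section 3 we deduce Segal's results on Landau-Ginzburg models and their orbifolds.

\section{Curved algebras}

In this section $k$ is any field, and categories are small and $k$-linear. Gradings are by either $\Z$ or $\Z_2$, and direct products are taken degree by degree.

\subsection{Curved algebras and cdg-modules}

\begin{defn}
A \emph{curved dg-category} is a graded category with a degree 1 derivation $d$ of its morphisms, and a degree 2 endomorphism $h_M$ of each object $M$, such that $dh_M=0$ and $d^2a=h_Na-ah_M$ for all $a:M\to N$. A \emph{curved algebra} $(A,W)$ is the case of one object and $d=0$, that is, a graded algebra $A$ with a central element $W$ of degree 2.
\end{defn}

\begin{defn}
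A \emph{perfect cdg-module} over $(A,W)$ is a finitely generated projective graded right $A$-module $M$, with an $A$-linear endomorphism $d_M$ of degree 1 such that $d_M^2=W$. These are the objects of a dg-category $\Perf(A,W)$, whose morphisms are the $A$-linear maps $a:M\to N$, with differential
\begin{equation}\label{dhom}
da=d_Na-(-1)^{|a|}a\,d_M.
\end{equation}
\end{defn}

As usual we work with a small model of $\Perf(A,W)$ containing all the objects under discussion. In \cite{Seg} modules are left modules, and matrices act on the right and are composed from left to right. This gives the same matrix calculus as ours.

To write morphisms as matrices we make the following choice.

\begin{defn}
A \emph{presentation} of $M\in\Perf(A,W)$ is a perfect cdg-module $(F,D)$ that is free over $A$, with a chosen homogeneous basis, together with closed degree zero maps $\iota:M\to F$ and $\pi:F\to M$ such that $\pi\iota=1$.
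\end{defn}

If $M$ is free we can take $F=M$. In general, choose $M'$ such that $M\oplus M'$ is free of finite rank, and take
\begin{equation}\label{pad}
F=M\oplus M[-1]\oplus\big(M'\oplus M'[-1]\big),\qquad
D=d_M\oplus(-d_M)\oplus\begin{pmatrix}0&W\\1&0\end{pmatrix}.
\end{equation}

\subsection{Hochschild chains as words}

Let $\cC$ be a curved dg-category, and put
$$C_n(\cC)=\bigoplus_{M_0,\dots,M_n}\Hom(M_1,M_0)\otimes\Hom(M_2,M_1)\otimes\dots\otimes\Hom(M_0,M_n)[n].$$

\begin{defn}[\cite{CT,Seg}]
The \emph{Borel-Moore Hochschild complex} of $\cC$ is $C^\Pi_\bullet(\cC)=\prod_{n\geq0}C_n(\cC)$ with the differential $b=b_2+b_1+b_0$. On $x=a_0\otimes\dots\otimes a_n$ this is given by
\begin{align*}
b_2x&=\sum_{i=0}^{n-1}(-1)^{\kappa_i}a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_n\\
&\qquad+(-1)^{(\kappa_{n-1}+1)(|a_n|+1)}a_na_0\otimes a_1\otimes\dots\otimes a_{n-1},\\
b_1x&=\sum_{i=0}^{n}(-1)^{\kappa_{i-1}}a_0\otimes\dots\otimes da_i\otimes\dots\otimes a_n,\\
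b_0x&=\sum_{i=0}^{n}(-1)^{\kappa_i}a_0\otimes\dots\otimes a_i\otimes h\otimes a_{i+1}\otimes\dots\otimes a_n,
\end{align*}
where $\kappa_i=|a_0|+\dots+|a_i|+i+1$, and $b_2x=0$ if $n=0$.
\end{defn}

These are the signs used in \cite{Seg}. They all come from the Leibniz rule, in the following way. Freely adjoin to each object $M$ an endomorphism $\e=\e_M$ of degree $-1$, which we call a \emph{letter}. A \emph{word of length $n$} is a composite
$$a_0\,\e\,a_1\,\e\cdots\e\,a_n$$
of $n$ letters and $n+1$ homogeneous morphisms of $\cC$; it is multilinear in the $a_i$. Taking the span of the words of each length, and then the direct product over all lengths, gives a graded category $\cC\words$. Let $\partial$ be its degree 1 derivation defined by
\begin{equation}\label{partial}
\partial a=da\quad(a\in\cC),\qquad\qquad\partial\e=-1-\e h\e.
\end{equation}

Call a word a \emph{loop} if its source and target agree. By a \emph{commutator} we always mean $[a,w]=aw-(-1)^{|a||w|}wa$, where $a$ is a morphism of $\cC$ and $w$ is a word in the opposite direction. We send loops of length zero to zero, and other loops to Hochschild chains by moving the last morphism to the front:
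\begin{equation}\label{close}
\langle a_0\e a_1\e\cdots a_n\e\,c\rangle=(-1)^{|c|\kappa_n}\,ca_0\otimes a_1\otimes\dots\otimes a_n.
\end{equation}
This kills commutators, and modulo commutators every loop can be written so that it ends in $\e$. So, up to a shift of degree, $C_n(\cC)$ \emph{is the span of the loops of length $n+1$ modulo commutators}. The derivation $\partial$ preserves the span of the commutators, and expanding $\partial(a_0\e\cdots a_n\e)$ gives
$$b\langle w\rangle=\langle\partial w\rangle.$$
Indeed $\kappa_i$ has the parity of $a_0\e\cdots a_i\e$, and the terms $-1$, $da$ and $-\e h\e$ in (\ref{partial}) produce $b_2$, $b_1$ and $b_0$ respectively.

If $\cB\subset\cC$ is a full subcategory, then by (\ref{close}) the subcomplex $C^\Pi_\bullet(\cB)$ comes from the loops that use only the letters $\e_B$ with $B\in\cB$.

\subsection{Borel-Moore Hochschild complexes of categories of cdg-modules}

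\subsubsection{Generating subcategories}

Say that a full subcategory $\cB\subset\cC$ \emph{generates} $\cC$ if the identity of every object $M$ of $\cC$ is a finite sum
$$1_M=\sum_ip_iq_i,\qquad M\stackrel{q_i}{\longrightarrow}B_i\stackrel{p_i}{\longrightarrow}M,\qquad B_i\in\cB,$$
where $p_i$ and $q_i$ are homogeneous of opposite degrees. They need not be closed. Given such a decomposition we put
\begin{equation}\label{theta}
\theta_M=\sum_i(-1)^{|p_i|}\,p_i\,\e_{B_i}\,q_i.
\end{equation}

\begin{prop}\label{generate}
If $\cB$ generates $\cC$, then $C^\Pi_\bullet(\cB)\into C^\Pi_\bullet(\cC)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Call $\e_M$ \emph{inner} if $M\in\cB$, and \emph{outer} otherwise. The quotient $K=C^\Pi_\bullet(\cC)/C^\Pi_\bullet(\cB)$ is made from the loops with at least one outer letter, modulo commutators. We must show that it is acyclic.

Give inner letters weight 2 and outer letters weight 1. A word of length $n$ has weight between $n$ and $2n$, so $K$ is the direct product of its weight spaces. Let $\partial'$ be the degree 1 derivation that sends inner letters to $-1$, and kills outer letters and morphisms of $\cC$. It induces an operator $b'$ on $K$. By (\ref{partial}), each term of $b''=b-b'$ lowers the weight by at most 1.

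Fix $\theta_M$ for each $M\notin\cB$, and note that $\partial'\theta_M=-1$. Write a word as $uv$, where $v$ starts at the first outer letter $\e_M$, and set
$$H(uv)=-(-1)^{|u|}\,u\,\theta_M\,v.$$
We have $H[a,w]=(-1)^{|a|}[a,Hw]$, so $H$ acts on $K$, and it raises the weight by 2. Since $\partial'$ neither creates nor removes outer letters,
\begin{align*}
\partial'H(uv)&=-(-1)^{|u|}(\partial'u)\,\theta_M\,v+uv+u\,\theta_M\,\partial'v,\\
H\partial'(uv)&=(-1)^{|u|}(\partial'u)\,\theta_M\,v-u\,\theta_M\,\partial'v.
\end{align*}
Thus $b'H+Hb'=1$, and
$$bH+Hb=1+R,\qquad R=b''H+Hb''.$$
The operator $R$ strictly raises the weight, so $1+R$ has the inverse $\sum_{j\geq 0}(-R)^j$ on $K$. A complex with a null-homotopic automorphism is acyclic.
\end{proof}

\subsubsection{The generalized trace map}

Fix a curved algebra $(A,W)$. Let $\cQ$ be obtained from $\Perf(A,W)$ by adding one new object, the module $A$ with $d_A=0$. With the differential (\ref{dhom}) and the curvatures $h_M=d_M^2-W$, this is a curved dg-category. The old objects have zero curvature, and the full subcategory on the new object is the curved algebra $(A,-W)$. So in $\cQ\words$ we have
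$$\partial\e_A=-1+\e_AW\e_A,\qquad\qquad\partial\e_M=-1\quad\text{for }M\in\Perf(A,W).$$
To retract $C^\Pi_\bullet(\cQ)$ onto $C^\Pi_\bullet(A,-W)$, we look for a solution of the second equation that uses only the letter $\e_A$.

Let $(F,D)$ be a free object of $\Perf(A,W)$. A homogeneous basis gives maps $p_i:A\to F$ and $q_i:F\to A$ with $\sum p_iq_i=1$ and $q_ip_j=\delta_{ij}$. Let $\theta=\theta_F$ be as in (\ref{theta}).

\begin{lem}\label{series}
The series $\eta=\theta+\theta D\theta+\theta D\theta D\theta+\cdots$ satisfies $\partial\eta=-1$.
\end{lem}

\begin{proof}
We have $\partial p_i=Dp_i$ and $\partial q_i=-(-1)^{|q_i|}q_iD$. Also $\sum p_i\e_AW\e_Aq_i=\theta W\theta$, because $q_ip_j=\delta_{ij}$. Hence
$$\partial\theta=-1+D\theta+\theta D+\theta W\theta.$$
Since $D^2=W$ and $\partial D=2W$, it follows that
$$\partial\theta-\theta(\partial D)\theta=-(1-\theta D)(1-D\theta).$$
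The Leibniz rule now gives
\[\partial\eta=\sum_{i,j\geq0}(\theta D)^i\big(\partial\theta-\theta(\partial D)\theta\big)(D\theta)^j=-1.\qedhere\]
\end{proof}

Choose a presentation $(F,D,\iota,\pi)$ of every $M\in\Perf(A,W)$, and make the substitution
$$\e_M\mapsto\pi\,\eta\,\iota$$
in every word, leaving $\e_A$ and the morphisms of $\cQ$ unchanged. This does not decrease length, so it is defined on infinite sums. It commutes with $\partial$ on the generators, because $\partial(\pi\eta\iota)=-\pi\iota=-1$, and hence on all words. It preserves commutators, and its output contains no letter but $\e_A$. So it induces a chain map
$$\Phi:C^\Pi_\bullet(\cQ)\to C^\Pi_\bullet(A,-W)$$
which is the identity on the subcomplex $C^\Pi_\bullet(A,-W)$.

To recognize this as Segal's map we only have to expand it. For a cycle of maps $\beta^0,\dots,\beta^t$ between free modules with bases, write $\beta_{ij}=q_i\beta p_j$ and $\sigma_i=|p_i|$. By (\ref{close}) and (\ref{theta}), the chain $\langle\beta^0\theta\cdots\beta^t\theta\rangle$ equals
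$$\Tr(\beta^0\otimes\dots\otimes\beta^t):=\sum_{i_0,\dots,i_t}(-1)^\sigma\,\beta^0_{i_0i_1}\otimes\beta^1_{i_1i_2}\otimes\dots\otimes\beta^t_{i_ti_0},$$
where
\begin{equation}\label{sign}
\sigma=\big(|\beta^0_{i_0i_1}|+\dots+|\beta^t_{i_ti_0}|+t+1\big)\sigma_{i_0}+\sigma_{i_1}+\dots+\sigma_{i_t}.
\end{equation}
This is the generalized trace of \cite{Seg}, with the same sign. Now take morphisms $\alpha_i:M_{i+1}\to M_i$ in $\Perf(A,W)$, with $M_{n+1}=M_0$, and identify each with its matrix $\iota\alpha_i\pi$. Let $D_i$ be the differential in the presentation of $M_i$. Then $\Phi(\alpha_0\otimes\dots\otimes\alpha_n)=\langle\alpha_0\eta\cdots\alpha_n\eta\rangle$ equals
\begin{equation}\label{formula}
\sum_{s_0,\dots,s_n\geq0}\Tr\big(\alpha_0\otimes D_1^{\otimes s_1}\otimes\alpha_1\otimes D_2^{\otimes s_2}\otimes\dots\otimes\alpha_n\otimes D_0^{\otimes s_0}\big).
\end{equation}
This is Segal's formula, and following him we denote it by $\Tr\circ T_d$.

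\begin{thm}\label{mainthm}
Let $(A,W)$ be any curved algebra over $k$. Let $\cP\subset\Perf(A,W)$ be a full subcategory with an object $N$ whose underlying graded module has $A$ as a direct summand. Then for any choice of presentations, (\ref{formula}) defines a quasi-isomorphism
$$\Tr\circ T_d:C^\Pi_\bullet(\cP)\iso C^\Pi_\bullet(A,-W).$$
\end{thm}

\begin{proof}
Every $M\in\cQ$ is finitely generated and projective, so $1_M=\sum p_iq_i$ with each term factoring through $A$. Thus $A$ generates $\cQ$. By Proposition \ref{generate} the inclusion $C^\Pi_\bullet(A,-W)\into C^\Pi_\bullet(\cQ)$ is a quasi-isomorphism, and hence so is its left inverse $\Phi$.

Choose degree zero maps $f:A\to N$ and $g:N\to A$ with $gf=1$. Then $1_M=\sum(p_ig)(fq_i)$, so $\cP$ also generates $\cQ$, and $C^\Pi_\bullet(\cP)\into C^\Pi_\bullet(\cQ)$ is a quasi-isomorphism. Its composite with $\Phi$ is $\Tr\circ T_d$.
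\end{proof}

The hypothesis holds for $\cP=\Perf(A,W)$, since we can take $N=A\oplus A[-1]$ with $d_N=\left(\begin{smallmatrix}0&W\\1&0\end{smallmatrix}\right)$.

\subsection{Non-free modules}

In \cite{Seg} each $M$ is embedded as a summand of a free graded module $F$ that has no differential, so the matrix appearing in (\ref{formula}) is $D=\iota d_M\pi$. Write $\Phi_0$ for the resulting linear map. If $F=M$, or if $W=0$, then $D^2=W$ and we have a presentation, so Theorem \ref{mainthm} applies to $\Phi_0$ as it stands. In general we only have $D^2=W\iota\pi$, and this is not enough.

\begin{eg}\label{counter}
Let $A=k[x]\times k[x]$ with $|x|=2$, and put $W=(x,x)$ and $e=(1,0)$. Take
$$M=eA\oplus eA[-1]\subset A\oplus A[-1],\qquad D=\begin{pmatrix}0&eW\\e&0\end{pmatrix},\qquad\alpha=\begin{pmatrix}e&0\\0&0\end{pmatrix}.$$
Then $\Phi_0(\alpha)=e-e\otimes eW\otimes e+\cdots$, so the component of $b\Phi_0(\alpha)$ in $A\otimes A$ is $eW\otimes e+e\otimes W$. The same component of $\Phi_0(b\alpha)$ is
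$$\Tr\big((D\alpha-\alpha D)\otimes D\big)=eW\otimes e+e\otimes eW.$$
These differ by $e\otimes(1-e)W\neq0$, so $\Phi_0$ is not a chain map.
\end{eg}

The construction (\ref{pad}) repairs this for any given embeddings. It only pads the matrices of the morphisms with zeroes, so the one real change is in the matrices $D$.

Failure to be a chain map is the only thing that can go wrong with $\Phi_0$. This follows from a standard comparison lemma (cf.\ \cite[Thm.~5.5.11]{Wei}), which we will also use in Section 3.

\begin{lem}\label{compare}
Let $C=\prod_{n\geq0}C_n$ and $C'=\prod_{n\geq0}C'_n$ be complexes of vector spaces, each with a differential $b_2+b_1+b_0$ whose terms change $n$ by $-1$, $0$ and $1$ respectively. Let $f=\sum_{j\geq0}f_j:C\to C'$ be a chain map, where $f_j$ raises $n$ by $j$. If $f_0$ is an isomorphism on $b_2$-homology, then $f$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
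The cone of $f$ is the product of the spaces $K_n=C'_n\oplus C_{n-1}[1]$. Its differential is $b=b'+b''$, where $b':K_n\to K_{n-1}$ is the differential of the cone of $f_0$ with respect to $b_2$, and $b''$ does not lower $n$. Since $b'$ is exact and $k$ is a field, there are maps $H:K_n\to K_{n+1}$ of degree $-1$ with $b'H+Hb'=1$. Then $bH+Hb-1$ strictly raises $n$, and we conclude as in Proposition \ref{generate}.
\end{proof}

\begin{cor}
Let $\cP$ be as in Theorem \ref{mainthm}, and embed its objects as summands of finite-rank free graded modules in any way. If $\Phi_0:C^\Pi_\bullet(\cP)\to C^\Pi_\bullet(A,-W)$ is a chain map, then it is a quasi-isomorphism.
\end{cor}

\begin{proof}
The part of $\Phi_0$ that preserves $n$ is $\Tr$. Theorem \ref{mainthm}, with $W$ and all the differentials replaced by zero, says that this is an isomorphism on $b_2$-homology. Now apply Lemma \ref{compare}.
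\end{proof}

\section{Landau-Ginzburg B-models}

\subsection{The closed state space}

Now let $k=\C$. An \emph{affine Landau-Ginzburg B-model} is a smooth affine variety $X$, with a grading of its ring of functions $\cO_X$ concentrated in even degrees, and an element $W\in\cO_X$ of degree 2. Its category of branes is $Br(X,W)=\Perf(\cO_X,W)$. Its \emph{closed state space} is $\Omega^\bullet_X=\bigoplus_n\Omega^n_X[n]$, with differential $dW\wedge$. Define
$$\phi(f_0\otimes\dots\otimes f_n)=\frac{1}{n!}\,f_0\,df_1\wedge\dots\wedge df_n.$$
The classical Hochschild-Kostant-Rosenberg theorem \cite{HKR}, \cite[Thm.~3.4.4]{Lod} says that $\phi b_2=0$, and that $\phi$ identifies the $b_2$-homology at $C_n(\cO_X)$ with $\Omega^n_X[n]$.

\begin{cor}\label{maincor}
For any $W$ we have a quasi-isomorphism
$$\phi\circ\Tr\circ T_d:C^\Pi_\bullet(Br(X,W))\iso(\Omega^\bullet_X,\;dW\wedge).$$
\end{cor}

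\begin{proof}
In $C^\Pi_\bullet(\cO_X,-W)$ the operator $b_0$ inserts $W$ after $f_i$ with the sign $(-1)^i$. Under $\phi$, each of these $n+1$ terms becomes $\frac{1}{(n+1)!}f_0\,dW\wedge df_1\wedge\dots\wedge df_n$. Hence $\phi b_0=dW\wedge\phi$, and $\phi$ is a chain map to the closed state space. By Lemma \ref{compare} it is a quasi-isomorphism; this recovers a result of C\u ald\u araru and Tu \cite{CT}. Now compose with Theorem \ref{mainthm}.
\end{proof}

\subsection{The Kapustin-Li formula}

Let $\alpha$ be an endomorphism of a brane with presentation $(F,D)$. As $\cO_X$ is even, $D_{ij}$ vanishes unless $\sigma_i$ and $\sigma_j$ have opposite parity. So in $\Tr(\alpha\otimes D^{\otimes s})$ the sign (\ref{sign}) reduces to $\sigma_{i_0}+s(s+1)/2$, and we get
$$\phi\circ\Tr\circ T_d(\alpha)=\sum_{s\geq0}\frac{(-1)^{s(s+1)/2}}{s!}\,\str\big(\alpha\,(dD)^s\big).$$
Here $dD$ is the matrix of 1-forms $dD_{ij}$, and $\str(\omega)=\sum(-1)^{\sigma_i}\omega_{ii}$. When $W$ has isolated singularities, the residue of the term with $s=\dim X$ is the disc correlator of Kapustin and Li \cite{KL}, with the sign found in \cite[Sect.~3.2]{Seg}. For related formulas that treat non-free branes by means of connections, see \cite{BW}.

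\subsection{Orbifolds}

Let $(Y,W)$ be an affine Landau-Ginzburg B-model, and let a finite group $G$ act on $Y$ preserving $W$ and the grading. The branes on the orbifold $[Y/G]$ are the perfect cdg-modules over $(A,W)$, where $A=\cO_Y\rtimes\C[G]$. The closed state space is the complex of coinvariants
$$\Big(\bigoplus_{g\in G}(\Omega^\bullet_{Y^g},\;dW_g\wedge)\Big)_G,$$
where $W_g$ is the restriction of $W$ to the fixed locus $Y^g$. Let $\psi$ be the map to this space given by
$$\psi(y_0g_0\otimes\dots\otimes y_ng_n)=\phi\big(y_0\otimes g_0(y_1)\otimes\dots\otimes g_0\cdots g_{n-1}(y_n)\big)\big|_{Y^g},$$
placed in the summand $g=g_0\cdots g_n$. Baranovsky's theorem \cite[Sect.~3]{Bar}, combined with the Hochschild-Kostant-Rosenberg theorem for the smooth loci $Y^g$, says that $\psi b_2=0$ and that $\psi$ identifies the $b_2$-homology of $A$ with $(\bigoplus_g\Omega^\bullet_{Y^g})_G$.

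\begin{cor}
The map $\psi\circ\Tr\circ T_d$ is a quasi-isomorphism from $C^\Pi_\bullet(Br([Y/G],W))$ to the closed state space of the orbifold.
\end{cor}

\begin{proof}
The function $W$ is invariant, and inserting it changes none of the products $g_0\cdots g_i$. So the computation in Corollary \ref{maincor} shows that $\psi$ is a chain map on $C^\Pi_\bullet(A,-W)$. Apply Lemma \ref{compare} and Theorem \ref{mainthm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} V.~Baranovsky, \emph{Orbifold cohomology as periodic cyclic homology}, Internat. J. Math. \textbf{14} (2003), 791--812. arXiv:math/0206256.

\bibitem{BW} M.~K. Brown and M.~E. Walker, \emph{A Chern-Weil formula for the Chern character of a perfect curved module}, J. Noncommut. Geom. \textbf{14} (2020). arXiv:1806.08484.

\bibitem{CT} A.~C\u ald\u araru and J.~Tu, \emph{Curved $A_\infty$ algebras and Landau-Ginzburg models}, New York J. Math. \textbf{19} (2013), 305--342.

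\bibitem{Dri} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem{Efi} A.~I. Efimov, \emph{Cyclic homology of categories of matrix factorizations}, Int. Math. Res. Not. (2018). arXiv:1212.2859.

\bibitem{Gin} V.~Ginzburg, \emph{Lectures on noncommutative geometry}, arXiv:math/0506603.

\bibitem{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem{KL} A.~Kapustin and Y.~Li, \emph{Topological correlators in Landau-Ginzburg models with boundaries}, Adv. Theor. Math. Phys. \textbf{7} (2003), 727--749.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

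\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Hochschild (co)homology of the second kind I}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5311--5368. arXiv:1010.0982.

\bibitem{Seg} E.~Segal, \emph{The closed state space of affine Landau-Ginzburg B-models}, J. Noncommut. Geom. \textbf{7} (2013), 857--883. arXiv:0904.1339.

\bibitem{Wei} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{Wod} M.~Wodzicki, \emph{Excision in cyclic homology and in rational algebraic K-theory}, Ann. of Math. \textbf{129} (1989), 591--639.

\end{thebibliography}

\end{document}
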